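\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cc}{\mathsf c}
\newcommand{\Zr}{\mathcal Z_{\rm reg}}

\begin{document}

\title[The wave map limit of Yang--Mills fields]{The wave map limit of Yang--Mills fields on a shrinking fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

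\begin{abstract}
We justify the reduction of the hyperbolic Yang--Mills equations on $[0,T]\times\T^n\times K$ to a wave map equation as the closed fibre $K$ shrinks. Every smooth wave map into a nondegenerate moduli space of flat connections or instantons on $K$ is a limit of exact solutions, on the whole time interval and with the optimal rate. For flat connections we build a gauge invariant modulated energy from averaged holonomies, and show that all solutions whose data are well prepared in energy converge to the wave map. For $n=1$ the wave map needs only finite energy.

\medskip
\noindent\textsc{Keywords.} Yang--Mills equations; Wave maps; Adiabatic limit; Flat connections; Modulated energy

\medskip
\noindent\textsc{AMS subject classifications.} 35B25; 35L71; 58D27; 70S15
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main theorems}

A gauge field on the product of spacetime with a very small compact manifold $K$ is expected to behave like a sigma model whose target is a moduli space of connections on $K$. This reduction was proposed in 1995 by Harvey--Moore--Strominger \cite{HMS} and Bershadsky--Johansen--Sadov--Vafa \cite{BJSV}, and it is a field theoretic form of Manton's slow motion principle \cite{Ma}. We prove it for the classical Cauchy problem. Let $(K,g_K)$ be a closed connected Riemannian manifold and let $n\ge1$. For the metric $-dt^2+dx^2+\eps^2g_K$ on $[0,T]\times\T^n\times K$, the Yang--Mills equations are
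\begin{equation}\label{YM}
\left\{
\begin{aligned}
&D^\mu F_\mu=\eps^{-2}d_A^*F_A,\\
&\eps^2D^\mu f_{\mu\nu}+d_A^*F_\nu=0 .
\end{aligned}
\right.
\end{equation}
The unknown is $\A=\mathsf a_\mu dx^\mu+A$. For each $(t,x)$, $A$ is a connection on a bundle $P\to K$, with curvature $F_A$, and $\mathsf a_\mu$ is a section of $\operatorname{ad}P$. We require $\A$ to be periodic in $x$ up to gauge transformations, and we write
\[
D_\mu=\partial_\mu+[\mathsf a_\mu,\cdot\,],\qquad F_\mu=\partial_\mu A-d_A\mathsf a_\mu,\qquad f_{\mu\nu}=\partial_\mu\mathsf a_\nu-\partial_\nu\mathsf a_\mu+[\mathsf a_\mu,\mathsf a_\nu].
\]
Greek indices run from $0$ to $n$ and are raised with $\eta=\operatorname{diag}(-1,1,\dots,1)$. The index $l$ runs from $1$ to $n$. Adjoints refer to $g_K$, and $\|\cdot\|$, $\la\cdot,\cdot\ra$ are the norm and inner product of $L^2(K)$. The Bianchi identities read
\begin{equation}\label{Bianchi}
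D_\mu F_A=d_AF_\mu,\qquad D_\mu F_\nu-D_\nu F_\mu=-d_Af_{\mu\nu},\qquad D_{[\lambda}f_{\mu\nu]}=0 .
\end{equation}

The structure group $G\subset U(r)$ is compact, connected and semisimple, with centre $Z$ and Lie algebra $\mathfrak g$. We allow $P$ to carry a 't~Hooft flux, as follows. Fix a finite cover of $K$ by small, strongly convex, open geodesic balls $B_i$, and put $B_{ij}=B_i\cap B_j$. Only nonempty intersections are considered. Then $P$ is given by smooth maps $g_{ij}:\overline{B_{ij}}\to G$ with
\[
g_{ii}=1,\qquad g_{ji}=g_{ij}^{-1},\qquad g_{ij}g_{jk}g_{ki}=c_{ijk},
\]
where the constants $c_{ijk}\in Z$ are fixed. Ordinary bundles have $c_{ijk}=1$, and $\operatorname{ad}P$ is always an ordinary vector bundle. A connection is a family of $\mathfrak g$-valued forms $A_i$ on $\overline{B_i}$ with $dg_{ij}=g_{ij}A_j-A_ig_{ij}$. We call $\cc=(A_i,g_{ij})$ its \emph{local data}. A change of trivialization is a family of smooth maps $\ell_i:\overline{B_i}\to G$, acting in the usual way. It is a gauge transformation if it preserves the $g_{ij}$.

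\subsection{The limit system and well-prepared data}

For a Yang--Mills connection $A$ on $P$, let $H_A$ be the linearization of $A\mapsto d_A^*F_A$, let $J_A=H_A+d_Ad_A^*$, and let $\Pi$ be the orthogonal projection onto $\ker J_A$. If $A$ is flat, $J_A$ is the Hodge Laplacian. We use two kinds of target.

{\bf Regular flat connections.} Let $\mathcal U$ be the compact manifold of constant families $u=(u_{ij})$ in $G$ with $u_{ii}=1$ and $u_{ji}=u_{ij}^{-1}$. Put
\[
\delta u=(u_{ij}u_{jk}u_{ki}-c_{ijk}),\qquad \mathcal Z=\{u\in\mathcal U:\delta u=0\}.
\]
We identify $\rho\in\mathcal Z$ with the flat connection whose local data are $(0,\rho_{ij})$. The group $\mathbf G=\prod_iG$ of constant changes of trivialization acts on $\mathcal U$, and $\mathcal Z/\mathbf G$ is the moduli space of flat connections. We call $\rho$ \emph{regular} if, near $\rho$, the set $\mathcal Z$ is a submanifold with tangent spaces $\ker d\delta$ and all its points have conjugate stabilizers. Reducible connections are allowed. The regular points form a set $\Zr$, and
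\[
M=\Zr/\mathbf G
\]
is a manifold. By the de Rham and Hodge theorems, a vector $v\in T_{[\rho]}M$ is represented by a unique harmonic form $v(\rho)$.

On an oriented surface, every flat connection with stabilizer $Z$ is regular. If the genus is at least two, $G=SU(r)$ and the flux generates $Z$, then all flat connections have stabilizer $Z$ and $M$ is compact \cite{AB,Go}. This is the main case of \cite{BJSV}. On $K=\T^2$, the case of \cite{HMS}, the flat $SU(r)$ connections whose stabilizer is a maximal torus are regular.

{\bf Nondegenerate minimizers.} A \emph{nondegenerate moduli space} is a manifold $\mathcal M$ of gauge equivalence classes of connections on $P$, with smooth local families of representatives, such that each representative $A$ is a local minimizer of $\|F_A\|^2$, has stabilizer $Z$, and satisfies $T_{[A]}\mathcal M=\ker J_A$. Examples are the components of $M$ with stabilizer $Z$, and the moduli spaces of unobstructed anti-self-dual connections with stabilizer $Z$ on a four-manifold \cite{DK}.

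Both targets carry the $L^2$ metric. A smooth map $\phi(t,x)$ into either of them has local \emph{lifts}, that is, fields $\bar\A$ with $[\bar A]=\phi$ and $d_{\bar A}^*\bar F_\mu=0$. Then $\bar F_\mu\in\ker J_{\bar A}$ represents $\partial_\mu\phi$. The connection $\Pi\bar D_\mu$ is metric, and it is torsion free by \eqref{Bianchi}. Hence $\phi$ is a wave map exactly when
\begin{equation}\label{WM}
\Pi\,\bar D^\mu\bar F_\mu=0 .
\end{equation}
This is the formal limit of \eqref{YM}. For the target $\mathcal M$, local lifts differ by gauge transformations that are unique up to $Z$. They therefore patch to a lift on $[0,T]\times\R^n$ that is periodic up to gauge, and its adjoint bundle descends to $[0,T]\times\T^n\times K$.

{\bf Well-prepared data.} For a map $\phi$ into $M$ we measure the distance from $\A$ to $\phi$ by
\begin{equation}\label{D}
\begin{aligned}
\mathscr D_\eps(t)=\int_{\T^n}\Big\{&\inf\Big(\|\cc-\rho\|^2+\sum_\mu\|F_\mu-(\partial_\mu\phi)(\rho)\|^2\Big)\\
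&+\eps^{-2}\|F_A\|^2+\eps^2\sum_{\mu<\nu}\|f_{\mu\nu}\|^2\Big\}\,dx .
\end{aligned}
\end{equation}
The infimum runs over all trivializations and all representatives $\rho$ of $\phi(t,x)$. The norms inside it are taken chart by chart; for instance
\[
\|\cc-\rho\|^2=\sum_i\|A_i\|^2_{L^2(B_i)}+\sum_{i,j}\|g_{ij}-\rho_{ij}\|^2_{L^2(B_{ij})}.
\]
If $\bar\A$ is a lift on the same bundle, a trivialization with $\bar A_i=0$ shows that the infimum is at most $C(\|A-\bar A\|^2+\sum_\mu\|F_\mu-\bar F_\mu\|^2)$. We call the data \emph{well prepared} if $\mathscr D_\eps(0)\to0$. This asks only for convergence in the energy norm.

\subsection{Main results}

In the first theorem, Sobolev norms on $\T^n\times K$ are defined with $\bar\A$ and the metric $dx^2+g_K$.

\begin{theorem}\label{T1}
Let $\mathcal M$ be a nondegenerate moduli space, and let $\phi:[0,T]\times\T^n\to\mathcal M$ be a smooth wave map with lift $\bar\A$. For every integer $s\ge1$ there are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, the system \eqref{YM} has a smooth solution $\A^\eps$ on $[0,T]$ with
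\begin{equation}\label{rate}
\sup_{0\le t\le T}\big(\|\A^\eps-\bar\A\|_{H^s}+\|\bar D_0(\A^\eps-\bar\A)\|_{H^{s-1}}\big)\le C\eps^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $\phi:[0,T]\times\T^n\to M$ be a smooth wave map. There are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, every smooth solution of \eqref{YM} on $[0,T]$ satisfies
\[
\sup_{0\le t\le T}\mathscr D_\eps(t)\le C\big(\mathscr D_\eps(0)+\eps^2\big).
\]
\end{theorem}

For $n=1$, a \emph{finite energy wave map} is a map $\phi:[0,T]\times\T\to M$ that is a limit of smooth wave maps in $C([0,T];H^1)\cap C^1([0,T];L^2)$.

\begin{theorem}\label{T3}
Let $n=1$ and let $\phi$ be a finite energy wave map into $M$. If $\A^\eps$ are smooth solutions of \eqref{YM} on $[0,T]$ with $\mathscr D_\eps(0)\to0$, then
\[
\sup_{0\le t\le T}\mathscr D_\eps(t)\to0\qquad\text{as }\eps\to0 .
\]
Such solutions exist if the values of $\phi$ have stabilizer $Z$. If $M$ is compact, all wave map data in $H^1\times L^2$ generate a unique finite energy wave map, for every $T$.
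\end{theorem}

\begin{remark}
Take $n=1$ and the main case of \cite{BJSV} described above. Then \eqref{YM} is the Yang--Mills system in $3+1$ dimensions, whose smooth solutions are global \cite{CS}. Theorem \ref{T3} establishes the classical reduction in this case for all finite energy data of the sigma model and on every bounded time interval.
\end{remark}

\begin{remark}
The rate in \eqref{rate} is optimal unless $\bar\A$ itself solves \eqref{YM}. Indeed, an error $o(\eps^2)$ for large $s$ gives $\bar D^\mu\bar F_\mu=0$ and $\bar D^\mu\bar f_{\mu\nu}=0$ in the limit.
\end{remark}

\begin{remark}
Neither the preparation of the data nor the restriction to regular points can be dropped. Let $K=(\R/2\pi\mathbb Z)^2$ and $G=SU(2)$, with a basis satisfying $[\mathbf e_1,\mathbf e_2]=\mathbf e_3$ cyclically, and take $\mathsf a_\mu=0$.

First, $A=\psi_1(t)\mathbf e_1dy^1+\psi_2(t)\mathbf e_2dy^2$ solves \eqref{YM} if $\ddot\psi_1=-\eps^{-2}\psi_2^2\psi_1$ and $\ddot\psi_2=-\eps^{-2}\psi_1^2\psi_2$. Start from $\psi=(\frac12,0)$, $\dot\psi=(0,1)$. The energy is bounded, $A(0)$ is flat and regular, and $\Pi F_0(0)=0$, so the corresponding wave map is constant. Suppose $\psi_1\to\frac12$ uniformly. Then $\psi_2=O(\eps)$, $\ddot\psi_1$ is bounded and $\dot\psi_1\to0$. Conservation of energy and the identity $\frac d{dt}(\psi_2\dot\psi_2)=\dot\psi_2^2-\eps^{-2}\psi_1^2\psi_2^2$ give $\ddot\psi_1\rightharpoonup-1$, a contradiction.

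Second, $A=\psi(t,x)\mathbf e_1dy^1$ solves \eqref{YM} whenever $\psi$ is a free wave. Take zero velocity and the initial values $\frac12\sin x$ and $\frac12(\sin^2x+\eps^2)^{1/2}$. Since $\mathbf e_1$ and $-\mathbf e_1$ are conjugate, both families have the same limiting data in $\mathcal Z/\mathbf G$. These data meet the singular point $\psi=0$. At $t=\pi/2$ the limits are $0$ and $\frac12|\cos x|$, which are different.
\end{remark}

\subsection{Main ideas and novelties}

The natural attempt is to modulate the energy by replacing $F_\mu$ with $F_\mu-\bar F_\mu$. Its time derivative then contains $\eps^{-2}\la F_A,[(A-\bar A)\wedge\bar F_0]\ra$, which exceeds the modulated energy by a factor $\eps^{-1}$. We subtract instead a form $X_\mu$ that depends on the actual connection $A$, equals $\bar F_\mu$ when $A=\bar A$, and satisfies
\begin{equation}\label{want}
\|d_AX_\mu\|+\|d_A^*X_\mu\|\le C\|F_A\|,\qquad \|X_\mu'(A)[\alpha]\|\le C\|\alpha\| .
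\end{equation}
The energy does not exclude large curvature on a few fibres, so \eqref{want} is needed for \emph{all} connections, with one constant. A Coulomb slice near the moduli space does not provide this. We construct $X_\mu$ from parallel transports along a random graph in $K$. Parallel transport is unitary however large $A$ is, and averaging turns line integrals into $L^2$ norms. This works in every dimension, without a gauge choice.

Two terms linear in $F_\mu-X_\mu$ remain. One is coexact and represents the force holding $A$ on the flat connections. The other is exact and contains the curvature $\bar f_{\mu\nu}$. The Bianchi identity and the second equation of \eqref{YM} turn them into spacetime divergences, which we absorb into the energy. Jiang and Luo \cite{JL} use this device for the zero inertia limit of the Ericksen--Leslie model: an uncontrolled term is integrated by parts in time and becomes part of an energy that depends on the limit solution. For $n=1$ the other errors have a null structure, and a ghost weight in the sense of Alinhac \cite{Al} makes the stability constant independent of the higher norms of $\phi$.

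Theorem \ref{T1} uses a long truncated expansion, as in Caflisch \cite{Ca}. The linearized system contains a coupling of size $\eps^{-1}$ acting on the zero modes, which we remove by a change of unknown that depends on $\bar\A$.

\subsection{Historical remarks}

The papers \cite{HMS,BJSV} concern supersymmetric quantum theories, about which we prove nothing. For the classical equations, the reduction has been derived formally by Lechtenfeld and Popov \cite{LP} over a Lorentzian base, and by Deser--Lechtenfeld--Popov \cite{DLP} for higher dimensional instantons. Rigorous results are known in Euclidean signature. Dostoglou and Salamon \cite{DS} related instantons to holomorphic curves in the moduli space of flat connections, and Janner \cite{Ja} related perturbed Yang--Mills connections on the product of a circle and a surface to perturbed closed geodesics. To our knowledge, the wave map limit of the hyperbolic system \eqref{YM} has not been justified before.

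Manton's geodesic approximation, in which the base is the time axis, was proved by Stuart \cite{St1,St2} for vortices and monopoles; see also Palvelev \cite{Pa} and Speight \cite{Sp}. The closest work to ours is that of Geevechi and Jerrard \cite{GJ} on the Abelian Higgs model with fibre $\R^2$. By an expansion and a perturbative Lorenz gauge, a scheme that we also follow for Theorem \ref{T1}, they construct solutions governed by a wave map into the vortex moduli space. Their theorem holds up to some time $T_0<T$, and allows perturbations of the data of size $\eps^2$ in a high Sobolev norm. For \eqref{YM} we reach the full interval and, for flat connections, allow any perturbation that is small in energy.

For finite dimensional configuration spaces, limits under a strong constraining force go back to Rubin and Ungar \cite{RU}, and Shatah and Zeng \cite{SZ} obtained wave maps in this way. The modulated energy method for singular limits is used in Brenier \cite{Br}. Averaged holonomies appear as perturbations in Floer \cite{Fl}. Averaging a radial gauge over its centre is a nonabelian version of the homotopy operator of Iwaniec and Lutoborski \cite{IL}.

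Section \ref{S2} constructs the averaged holonomies and proves their cancellations. Section \ref{S3} contains the modulated energy estimate. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}. The expansion and the remainder system are derived in Appendix \ref{App}.

\section{Averaged holonomies and basic cancellations}\label{S2}

In this section we work on a single fibre. No constant depends on the connection. We also consider local data $\cc=(A_i,g_{ij})$ that satisfy only $g_{ii}=1$ and $g_{ji}=g_{ij}^{-1}$, with the $L^2$ distance used in \eqref{D}. In particular, $u\in\mathcal U$ is identified with $(0,u_{ij})$.

Let $B$ be one of the convex sets $B_i$, $B_{ij}$, and let $\gamma_{zy}:[0,1]\to B$ be the geodesic from $z$ to $y$. We use an elementary case of the segment inequality \cite{CC}:
\begin{equation}\label{seg}
\int_B\int_B\psi(\gamma_{zy}(\theta))\,dz\,dy\le C\int_B\psi\qquad(\psi\ge0,\ 0\le\theta\le1).
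\end{equation}
Indeed, for $\theta\ge\frac12$ the map $y\mapsto\gamma_{zy}(\theta)$ is injective with Jacobian bounded below, and for $\theta\le\frac12$ the same holds in $z$.

\begin{lemma}\label{Lrad}
Let $A$ be a connection, and let $A_i^z$ be its form in a trivialization over $B_i$ that is parallel along the geodesics from $z$. Then
\begin{equation}\label{rad}
\int_{B_i}\|A_i^z\|_{L^2(B_i)}^2\,dz\le C\|F_A\|^2 .
\end{equation}
Moreover, there are a trivialization and a point $u\in\mathcal U$ with $\|\cc-u\|+|\delta u|\le C\|F_A\|$.
\end{lemma}

\begin{proof}
Along $\gamma=\gamma_{zy}$ we have $\partial_\theta\big(A_i^z(\partial_y\gamma)\big)=F_A(\partial_\theta\gamma,\partial_y\gamma)$, and $\partial_y\gamma=0$ at $\theta=0$. Thus $|A_i^z(y)|\le C\int_0^1|F_A|(\gamma(\theta))\,d\theta$, and \eqref{seg} gives \eqref{rad}.

Choose a centre in each ball so that $\|A_i^z\|\le C\|F_A\|$, and use these trivializations. Then $\|dg_{ij}\|\le C\|F_A\|$. By \eqref{seg},
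\[
\int_{B_{ij}}\int_{B_{ij}}|g_{ij}(y)-g_{ij}(z)|^2\,dy\,dz\le C\|F_A\|^2 .
\]
Hence some value $u_{ij}=u_{ji}^{-1}$ of $g_{ij}$ satisfies $\|g_{ij}-u_{ij}\|\le C\|F_A\|$. Comparing $u_{ij}u_{jk}u_{ki}$ with $g_{ij}g_{jk}g_{ki}=c_{ijk}$ on the triple intersections bounds $\delta u$.
\end{proof}

Let $\iota:\mathcal U\to\R^N$ be given by a finite set of generators of the $\mathbf G$-invariant real polynomials in the entries of $u$. This map separates orbits. By Schwarz's theorem \cite{Sc}, every smooth invariant function is a smooth function of $\iota$. Functions in $C_c^\infty(M)$ extend to smooth invariant functions, so $\iota$ embeds $M$ in $\R^N$. We regard $m\in M$ both as a point of $\R^N$ and as an orbit in $\mathcal U$. A compact invariant set $\mathcal S\subset\mathcal U$ is called \emph{admissible} if $\mathcal S\cap\mathcal Z\subset\Zr$. From now on $M_0$ is a fixed compact subset of $M$.

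\begin{lemma}\label{Lfin}
If $\mathcal S$ is admissible, then
\begin{align}
\dist(u,\mathcal Z)&\le C|\delta u| &&(u\in\mathcal S),\label{fin1}\\
\dist(u,m)&\le C\big(|\delta u|+|\iota(u)-m|\big) &&(u\in\mathcal U,\ m\in M_0).\label{fin2}
\end{align}
\end{lemma}

\begin{proof}
At regular points $d\delta$ is injective on the normal spaces of $\mathcal Z$. Taylor's formula gives \eqref{fin1} near $\mathcal S\cap\mathcal Z$, and compactness gives it elsewhere.

For \eqref{fin2} we may assume that the right side is small. Since $\iota$ separates orbits, $u$ is then close to the orbit $m$, uniformly in $m\in M_0$. Apply \eqref{fin1} to an admissible neighbourhood of these orbits. It gives $\rho$ in a fixed compact subset of $\Zr$ with $|u-\rho|\le C|\delta u|$. The map $\iota:\Zr\to M$ is a proper submersion whose fibres are the orbits. Hence $\dist(\rho,m)\le C|\iota(\rho)-m|$, and \eqref{fin2} follows.
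\end{proof}

By a \emph{field} we mean a $\mathbf G$-equivariant family $\omega$ of $\mathfrak g$-valued covariant tensors $\omega_i(u)$ on $\overline{B_i}$, jointly smooth in $u\in\mathcal U$ and $y\in\overline{B_i}$, which vanishes for $u$ outside an admissible set and satisfies
\[
\omega_i(\rho)=\Ad(\rho_{ij})\,\omega_j(\rho)\quad\text{on }B_{ij},\qquad\text{for }\rho\in\mathcal Z .
\]
Any such family defined only on $\Zr$, with compact support there, extends to a field: extend it with a partition of unity and average over $\mathbf G$.

We now evaluate fields on arbitrary connections. Choose points $z_i\in B_i$ and $z_{ij}=z_{ji}\in B_{ij}$ independently and uniformly at random, and write $\E$ for the expectation. Given local data $\cc$, let $\Theta_i(y)\in G$ be the parallel transport of $A_i$ along $\gamma_{z_iy}$. Let $\chi_j$ be a partition of unity subordinate to the cover. Define
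\begin{equation}\label{hat}
\begin{gathered}
\mathsf u_{ij}=\Theta_i(z_{ij})^{-1}g_{ij}(z_{ij})\Theta_j(z_{ij}),\\
\Phi(\cc)=\E\,\iota(\mathsf u),\qquad
\hat\omega_i(\cc)=\E\sum_j\chi_j\Ad(g_{ij}\Theta_j)\,\omega_j(\mathsf u).
\end{gathered}
\end{equation}
A change of trivialization sends $\Theta_i(y)$ to $\ell_i(y)^{-1}\Theta_i(y)\ell_i(z_i)$, and acts on $\mathsf u$ by $(\ell_i(z_i))\in\mathbf G$. So for a connection $A$, the vector $\Phi(A)$ is gauge invariant, and $\hat\omega(A)$ is a gauge covariant tensor on $K$ with values in $\operatorname{ad}P$. For constant data we have $\Theta_i=1$ and $\mathsf u=u$. Thus $\Phi(u)=\iota(u)$, and $\hat\omega(\rho)=\omega(\rho)$ for $\rho\in\mathcal Z$. A prime denotes the derivative in $(A_i)$ with $(g_{ij})$ fixed.

\begin{lemma}\label{Llip}
Let $\omega$ be a field and $h$ a field of $1$-forms. For all local data,
\[
\|\hat\omega\|_{L^\infty}\le C,\qquad \|\hat\omega'[\alpha]\|+|\Phi'[\alpha]|\le C\|\alpha\|,
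\]
and the maps $\hat\omega$, $\hat\omega'[\hat h]$, $\Phi$, $\Phi'[\hat h]$ are globally Lipschitz in $\cc$ for the $L^2$ norms. For every gauge field $\A$,
\begin{equation}\label{chain}
D_\mu\hat\omega(A)=\hat\omega'[F_\mu],\qquad \partial_\mu\Phi(A)=\Phi'[F_\mu].
\end{equation}
Finally, for every connection $A$ and every $m\in M_0$, there are a trivialization and a point $\rho\in m$ with
\begin{equation}\label{good}
\|\cc-\rho\|\le C\big(\|F_A\|+|\Phi(A)-m|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta^\theta$ be the transport of $A_j$ along $\gamma|_{[0,\theta]}$. The variation of $\Theta^1$ in the direction $\alpha$ is
\[
-\int_0^1\Theta^1(\Theta^\theta)^{-1}\alpha_j(\dot\gamma(\theta))\,\Theta^\theta\,d\theta ,
\]
and all transports here are unitary. In particular, replacing $\cc$ by $\tilde\cc$ changes each $\Theta^\theta$ by at most $C\int_0^1|A_j-\tilde A_j|(\gamma)\,d\theta$. Let $\mathsf d(y)$ be the sum of these integrals over the segments $\gamma_{z_jy}$ with $y\in B_j$ and the segments $\gamma_{z_jz_{jk}}$, plus the values of $|g_{jk}-\tilde g_{jk}|$ at $y$ and at $z_{jk}$. By \eqref{seg},
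\[
\int_K\E\,\mathsf d(y)^2\,dy\le C\|\cc-\tilde\cc\|^2 .
\]
The integrands in \eqref{hat} are smooth functions of these group elements. Their derivatives are finite sums of line integrals of $\alpha$ along the same segments, with coefficients of the same kind. This proves the two bounds, the Lipschitz continuity of $\hat\omega$ and $\Phi$, and
\[
\|\hat\omega'(\cc)[\alpha]-\hat\omega'(\tilde\cc)[\alpha]\|+|\Phi'(\cc)[\alpha]-\Phi'(\tilde\cc)[\alpha]|\le C\|\alpha\|_{L^\infty}\|\cc-\tilde\cc\| .
\]
As $\hat h$ is bounded in $L^\infty$ and Lipschitz, $\hat\omega'[\hat h]$ and $\Phi'[\hat h]$ are Lipschitz too.

Gauge covariance gives $\hat\omega'[d_A\xi]=[\hat\omega,\xi]$ and $\Phi'[d_A\xi]=0$, which imply \eqref{chain}. For \eqref{good}, take $u$ from Lemma \ref{Lrad}. Then $|\Phi(A)-\iota(u)|\le C\|F_A\|$, and we apply \eqref{fin2}.
\end{proof}

Project the coordinate vectors of $\R^N$ onto $TM$ and cut them off. This gives compactly supported vector fields $h_1,\dots,h_N$ on $M$ with
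\[
v^ah_a(m)=v\qquad(m\in M_0,\ v\in T_mM\subset\R^N).
\]
We extend their harmonic representatives to fields, still called $h_a$. The $1$-form $\hat h_a'(\rho)[h_b(\rho)]$ is smooth on $K$ and depends smoothly on $\rho\in\Zr$. So does its Hodge decomposition, because the dimension of the space of harmonic $1$-forms is locally constant. Hence there are fields $\kappa_{ab},\sigma_{ab},\tau_{ab}$ such that, on $\mathcal Z$,
\begin{equation}\label{Hodge}
\hat h_a'[h_b]=\kappa_{ab}+d^*\sigma_{ab}+d\tau_{ab},\qquad \kappa_{ab}\text{ is harmonic}.
\end{equation}

\begin{lemma}\label{Lcan}
Put $Y_{ab}=d_A^*\hat\sigma_{ab}+d_A\hat\tau_{ab}$. For every connection $A$,
\begin{align}
\|d_A\hat h_a\|+\|d_A^*\hat h_a\|&\le C\|F_A\|,\label{can1}\\
\|\hat h_a'[\hat h_b]-\hat\kappa_{ab}-Y_{ab}\|&\le C\|F_A\|.\label{can2}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $\Xi$ is a Lipschitz function of local data, is covariant under changes of trivialization, and vanishes at $u\in\mathcal U$ whenever $u\in\mathcal Z$ or $u$ lies outside some admissible set. By \eqref{fin1}, $\|\Xi(u)\|\le C|\delta u|$ on all of $\mathcal U$. Lemma \ref{Lrad} then gives
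\begin{equation}\label{principle}
\|\Xi(A)\|\le C\|F_A\| .
\end{equation}
Let $\nabla\omega$ be the field obtained by differentiating each $\omega_i(u)$ in $y$. From \eqref{hat},
\[
(\nabla_A\hat\omega-\widehat{\nabla\omega})_i=\E\sum_jd\chi_j\otimes\Ad(g_{ij}\Theta_j)\omega_j(\mathsf u)+\E\sum_j\chi_j\Ad(g_{ij}\Theta_j)[A_j^{z_j},\omega_j(\mathsf u)] .
\]
The first sum is Lipschitz, as in Lemma \ref{Llip}, and it vanishes on $\mathcal Z$ because $\sum_jd\chi_j=0$. So \eqref{principle} applies to it. The second sum is controlled by \eqref{rad}. Therefore
\[
\|\nabla_A\hat\omega-\widehat{\nabla\omega}\|\le C\|F_A\| .
\]
Antisymmetrization and trace commute with the hat, so the same holds for $d_A$ and $d_A^*$. It remains to apply \eqref{principle} to $\widehat{dh_a}$, to $\widehat{d^*h_a}$, and to
\[
\hat h_a'[\hat h_b]-\hat\kappa_{ab}-\widehat{d^*\sigma_{ab}}-\widehat{d\tau_{ab}} .
\]
They are Lipschitz by Lemma \ref{Llip}. They vanish on $\mathcal Z$ by harmonicity and \eqref{Hodge}, and at every $u$ outside the supports of the fields.
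\end{proof}

\section{Uniform estimates for the modulated energy}\label{S3}

Let $0<\eps\le1$, and let $\phi$ take values in $M_0$. In this section $C$ depends only on $M_0$ and the fixed geometry, while $C_\phi$ may also depend on $\phi$ and $T$. Define
\begin{gather*}
X_\mu=\partial_\mu\phi^a\,\hat h_a(A),\qquad W_\mu=F_\mu-X_\mu,\qquad |W|^2=\sum_\mu\|W_\mu\|^2,\\
V=\frac1{2\eps^2}\|F_A\|^2+\frac{\eps^2}2\sum_{\mu<\nu}\|f_{\mu\nu}\|^2+|\Phi(A)-\phi|^2 .
\end{gather*}
The modulated energy is
\begin{equation}\label{energy}
\mathscr E_\eps(t)=\int_{\T^n}e\,dx,\qquad e=\tfrac12|W|^2+V .
\end{equation}

\begin{lemma}\label{Leq}
Let $\mathfrak d$ be the integrand in \eqref{D}. At every $(t,x)$,
\[
e\le C\big(\mathfrak d+|\partial\phi|^2\min\{1,\mathfrak d\}\big),\qquad
\mathfrak d\le C\big(e+|\partial\phi|^2\min\{1,e\}\big).
\]
\end{lemma}

\begin{proof}
For any trivialization and any $\rho\in\phi(t,x)$, Lemma \ref{Llip} gives
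\[
|\Phi(A)-\phi|\le C\|\cc-\rho\|,\qquad \|X_\mu-(\partial_\mu\phi)(\rho)\|\le C|\partial\phi|\min\{1,\|\cc-\rho\|\}.
\]
A minimizing sequence in \eqref{D} yields the first inequality. The choice \eqref{good} yields the second.
\end{proof}

\begin{proposition}\label{Pmain}
Let $\phi:[0,T]\times\T^n\to M_0$ be a smooth wave map. There are $\eps_0,C_0,C_\phi>0$ such that every smooth solution of \eqref{YM} on $[0,T]$ with $\eps\le\eps_0$ satisfies
\begin{equation}\label{main}
\sup_{[0,T]}\mathscr E_\eps\le C_0\,\mathscr E_\eps(0)+C_\phi\eps^2 .
\end{equation}
If $n=1$, then $C_0$ depends only on $M_0$, $T$ and an upper bound for the energy of $\phi$.
\end{proposition}

\begin{proof}
\emph{Step 1. The modulated stress tensor.} Put
\[
S_{\mu\nu}=\la W_\mu,W_\nu\ra+\eps^2\la f_{\mu\lambda},f_\nu{}^\lambda\ra-\frac12\eta_{\mu\nu}\Big(\la W^\lambda,W_\lambda\ra+\frac{\eps^2}2\la f^{\lambda\lambda'},f_{\lambda\lambda'}\ra+\frac1{\eps^2}\|F_A\|^2\Big).
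\]
Then $e=S_{00}+|\Phi(A)-\phi|^2$. The first and third identities of \eqref{Bianchi} give
\begin{align*}
\partial^\mu S_{\mu0}={}&\la D^\mu W_\mu,W_0\ra+\la W^\mu,D_\mu W_0-D_0W_\mu\ra\\
&+\eps^2\la D^\mu f_{\mu\lambda},f_0{}^\lambda\ra-\eps^{-2}\la F_A,d_AF_0\ra .
\end{align*}
By \eqref{YM} and the second identity of \eqref{Bianchi},
\begin{align*}
\la D^\mu F_\mu,W_0\ra&=\eps^{-2}\la F_A,d_AF_0-d_AX_0\ra,\\
\la W^\mu,D_\mu F_0-D_0F_\mu\ra&=-\la d_A^*F^\mu-d_A^*X^\mu,f_{\mu0}\ra,\\
\eps^2\la D^\mu f_{\mu\lambda},f_0{}^\lambda\ra&=\la d_A^*F^\mu,f_{\mu0}\ra .
\end{align*}
Writing $\Gamma_0=D^\mu X_\mu$ and $\Gamma_l=D_lX_0-D_0X_l$, we obtain
\begin{equation}\label{stress}
\partial_tS_{00}-\sum_l\partial_lS_{l0}=\eps^{-2}\la F_A,d_AX_0\ra-\sum_l\la d_A^*X_l,f_{l0}\ra+\sum_{\nu=0}^n\la\Gamma_\nu,W_\nu\ra .
\end{equation}
By \eqref{can1}, the first two terms on the right are bounded by $C|\partial\phi|V$.

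\smallskip
\emph{Step 2. The derivatives of $X_\mu$.} Introduce the null forms
\begin{alignat*}{2}
Q_0^{ab}&=\partial^\mu\phi^a\partial_\mu\phi^b,&\qquad Q_l^{ab}&=\partial_0\phi^a\partial_l\phi^b-\partial_l\phi^a\partial_0\phi^b,\\
\widetilde Q_0^a&=\partial^\mu\phi^aW_\mu,&\widetilde Q_l^a&=\partial_0\phi^aW_l-\partial_l\phi^aW_0 .
\end{alignat*}
From \eqref{chain} and $F_\mu=\partial_\mu\phi^b\hat h_b+W_\mu$,
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma_0&=(\partial^\mu\partial_\mu\phi^a)\hat h_a+Q_0^{ab}\hat h_a'[\hat h_b]+\hat h_a'[\widetilde Q_0^a],\\
\Gamma_l&=Q_l^{ab}\hat h_a'[\hat h_b]+\hat h_a'[\widetilde Q_l^a].
\end{aligned}
\end{equation}
These formulas hold for any gauge field. Apply them to a local lift of $\phi$, for which $X_\mu=\bar F_\mu$ and $W_\mu=0$, and take harmonic parts. By \eqref{WM}, \eqref{Bianchi} and \eqref{Hodge}, the expressions
\[
(\partial^\mu\partial_\mu\phi^a)\hat h_a+Q_0^{ab}\hat\kappa_{ab}\qquad\text{and}\qquad Q_l^{ab}\hat\kappa_{ab}
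\]
vanish at every $\rho\in\phi(t,x)$. The wave map equation in $\R^N$ gives $|\partial^\mu\partial_\mu\phi|\le C|Q_0|$, so they are Lipschitz in $\cc$ with constant $C|Q|$. By \eqref{good}, their norms at $A$ are at most $C|Q|V^{1/2}$. Together with \eqref{can2}, this proves
\begin{equation}\label{Gamma2}
\|\Gamma_\nu-Q_\nu^{ab}Y_{ab}\|\le C\big(|Q|V^{1/2}+\|\widetilde Q\|\big).
\end{equation}
In the same way, $\Phi'[X_\mu]-\partial_\mu\phi$ vanishes at $\rho\in\phi(t,x)$, by \eqref{chain} for the lift. Hence
\begin{equation}\label{position}
|\partial_\mu(\Phi(A)-\phi)|\le C\big(\|W_\mu\|+|\partial\phi|V^{1/2}\big).
\end{equation}

\smallskip
\emph{Step 3. The linear terms.} Since $d_AF_\nu=D_\nu F_A$ and $d_A^*F_\nu=-\eps^2D^\lambda f_{\lambda\nu}$, the chain rule \eqref{chain} gives
\begin{align*}
\la Y_{ab},W_\nu\ra={}&\partial^\lambda\big(\eta_{\lambda\nu}\la\hat\sigma_{ab},F_A\ra-\eps^2\la\hat\tau_{ab},f_{\lambda\nu}\ra\big)\\
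&-\la\hat\sigma_{ab}'[F_\nu],F_A\ra+\eps^2\la\hat\tau_{ab}'[F^\lambda],f_{\lambda\nu}\ra-\la\hat\sigma_{ab},d_AX_\nu\ra-\la\hat\tau_{ab},d_A^*X_\nu\ra .
\end{align*}
We have $\|F_A\|+\eps^2\|f_{\lambda\nu}\|\le C\eps e^{1/2}$ and $\|F_\nu\|\le C_\phi+|W|$. Using \eqref{can1} once more, we find
\begin{equation}\label{linear}
\sum_\nu Q_\nu^{ab}\la Y_{ab},W_\nu\ra=\partial^\lambda I_\lambda+R_1,\qquad |I|+|R_1|\le C_\phi\,\eps\,(e^{1/2}+e),
\end{equation}
where
\[
I_\lambda=\sum_\nu Q_\nu^{ab}\big(\eta_{\lambda\nu}\la\hat\sigma_{ab},F_A\ra-\eps^2\la\hat\tau_{ab},f_{\lambda\nu}\ra\big).
\]
Combining \eqref{stress} with \eqref{Gamma2}--\eqref{linear}, we arrive at the balance law
\begin{equation}\label{balance}
\partial_t(e+I_0)-\sum_l\partial_l(S_{l0}+I_l)=R_0+R_1,
\end{equation}
in which
\begin{equation}\label{R0}
|R_0|\le C\Big(|\partial\phi|V+(1+|Q|)V^{1/2}|W|+\|\widetilde Q\|\,|W|\Big).
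\end{equation}

\smallskip
\emph{Step 4. The weight.} We construct a smooth function $w>0$, independent of $\A$ and $\eps$, such that
\begin{equation}\label{weight}
w|R_0|+e\,\partial_tw-\sum_lS_{l0}\,\partial_lw\le0 .
\end{equation}
In any dimension $|R_0|\le C_\phi e$, and $w=\exp(-C_\phi t)$ works.

For $n=1$ we make a better choice. Let $\partial_\pm=\partial_t\pm\partial_x$ and $W_\pm=W_0\pm W_1$, and let $p_\pm$ be the length of $\partial_\pm\phi$ in the $L^2$ metric. The wave map equation gives $\partial_\mp(p_\pm^2)=0$. Moreover,
\begin{gather*}
e_\pm:=e\pm S_{10}=\tfrac12\|W_\pm\|^2+V,\\
|Q|\le Cp_+p_-,\qquad \|\widetilde Q\|\le C\big(p_+\|W_-\|+p_-\|W_+\|\big).
\end{gather*}
Since $p_+p_-V^{1/2}\|W_\pm\|\le p_\pm^2V+p_\mp^2\|W_\pm\|^2$, the bound \eqref{R0} implies
\begin{equation}\label{null}
|R_0|\le\Lambda\big(2e+p_+^2e_-+p_-^2e_+\big),
\end{equation}
with $\Lambda$ depending only on $M_0$. Let $\bar p$ be the mean value of $p_+^2-p_-^2$ over $\T$, which is constant in time. There is a periodic function $q$ with $q(0,0)=0$ and
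\[
\partial_tq=2+|\bar p|+p_+^2+p_-^2,\qquad \partial_xq=p_+^2-p_-^2-\bar p .
\]
Its mean value and $\|\partial_xq\|_{L^1(\T)}$ are bounded in terms of $T$ and the energy of $\phi$, and hence so is $q$. As $|S_{10}|\le e$,
\[
e\,\partial_tq-S_{10}\,\partial_xq\ge2e+p_+^2e_-+p_-^2e_+ .
\]
Thus $w=\exp(-\Lambda q)$ satisfies \eqref{weight}.

\smallskip
\emph{Step 5. Conclusion.} Multiply \eqref{balance} by $w$ and integrate over $[0,t]\times\T^n$. By \eqref{linear} and \eqref{weight},
\[
\int_{\T^n}(we)(t)\,dx\le\int_{\T^n}(we)(0)\,dx+C_\phi\,\eps\sup_{[0,T]}\big(\mathscr E_\eps^{1/2}+\mathscr E_\eps\big).
\]
The supremum is finite because $\A$ is smooth. For small $\eps$, Young's inequality gives \eqref{main} with $C_0=2\sup w/\inf w$.
\end{proof}

\section{Uniform solvability of the remainder system: proof of Theorem \ref{T1}}\label{S4}

We may assume that $s=2k+1$ with $2k>(n+\dim K)/2$; in particular $s\ge3$. Constants may now depend on $\phi$, $T$ and $s$. Write \eqref{YM} as $\mathcal P=0$, $\mathcal G_\nu=0$, where
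\[
\mathcal P(\A)=d_A^*F_A-\eps^2D^\mu F_\mu,\qquad \mathcal G_\nu(\A)=d_A^*F_\nu+\eps^2D^\mu f_{\mu\nu}.
\]
Lemma \ref{Lapp} provides an approximate solution such that, with all derivatives,
\begin{equation}\label{app}
\A^{\rm ap}=\bar\A+O(\eps^2),\qquad \mathcal P(\A^{\rm ap}),\ \mathcal G_\nu(\A^{\rm ap})=O(\eps^{6s+2}).
\end{equation}
We look for $\A=\A^{\rm ap}+\mathbb B$ with $\mathbb B=\eps^{-1}\beta_\mu dx^\mu+\alpha$, and put $U=(\beta,\alpha)$. Let $\mathbb F$ be the full curvature of $\A$, and let $d_\A^\star$ be minus the divergence for the Lorentzian metric. We solve the reduced system
\begin{equation}\label{reduced}
d_\A^\star\mathbb F+d_\A\zeta=0,\qquad \zeta=d_\A^\star\mathbb B .
\end{equation}
As shown in Appendix \ref{App}, it has the form
\begin{equation}\label{rem}
(L+\mathsf R)U=\mathsf r+\mathcal N(U),\qquad L=-\bar D^\mu\bar D_\mu+\eps^{-2}\mathsf H+\eps^{-1}\mathsf F,
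\end{equation}
where, with a dot for contraction by $g_K$,
\[
\mathsf HU=(d_{\bar A}^*d_{\bar A}\beta_\nu,\ J_{\bar A}\alpha),\qquad \mathsf FU=(-2[\bar F_\nu\cdot\alpha],\ 2[\bar F_\mu,\beta^\mu]).
\]
The operator $\mathsf R$ is of first order, with coefficients bounded in $C^\infty$ uniformly in $\eps$. In the norm $|U|_s=\|U\|_{H^s}+\|\bar D_0U\|_{H^{s-1}}$ we have
\begin{equation}\label{sources}
\|\mathsf r\|_{H^{s-1}}\le C\eps^{6s},\qquad \|\mathcal N(U)\|_{H^{s-1}}\le C\eps^{-2}\big(|U|_s^2+|U|_s^3\big).
\end{equation}

\begin{lemma}\label{Llin}
If $(L+\mathsf R)U=\mathsf f$ on $[0,t]\subset[0,T]$, then
\[
|U(t)|_s\le C\eps^{-2s}\Big(|U(0)|_s+\int_0^t\|\mathsf f\|_{H^{s-1}}\,dt'\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The basic energy.} The fibre operator $\mathsf H$ is self-adjoint and nonnegative. Since $Z$ is finite, its kernel is $0\oplus\ker J_{\bar A}$, which has constant dimension. Let $\Pi$ now denote the projection onto this kernel, and let $\mathsf H^{-1}$ be the inverse on its orthogonal complement. Both depend smoothly on $(t,x)$. The operator $\mathsf F$ exchanges the two components, so $\Pi\mathsf F\Pi=0$. Define
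\[
\mathsf T=1-\Pi+\eps\,\mathsf H^{-1}\mathsf F\Pi,\qquad U_0=\Pi U,\qquad U_1=\mathsf TU,
\]
and
\[
\mathcal E(U)^2=\int_{\T^n}\Big(\|U_0\|^2+\sum_\mu\big(\|\bar D_\mu U_0\|^2+\|\bar D_\mu U_1\|^2\big)+\eps^{-2}\la\mathsf HU_1,U_1\ra\Big)dx .
\]
As $\Pi U_1=0$, the quantity $\la\mathsf HU_1,U_1\ra$ is comparable to $\|U_1\|_{H^1(K)}^2$. In particular it controls $|\la[\bar D_0,\mathsf H]U_1,U_1\ra|$. From $(1-\Pi)U=U_1-\eps\mathsf H^{-1}\mathsf FU_0$ we get
\begin{equation}\label{coercive}
|U|_1+\eps^{-1}\|(1-\Pi)U\|_{L^2}\le C\mathcal E(U)\le C'\eps^{-1}|U|_1 .
\end{equation}
Write $\Box=\bar D^\mu\bar D_\mu$. The identities $\mathsf{TH}=\mathsf H$, $\mathsf{HT}=\mathsf H+\eps\mathsf F\Pi$ and $\mathsf{TF}\Pi=\mathsf F\Pi$ give
\begin{align*}
-\Box U_0&=\Pi LU-\eps^{-1}\Pi\mathsf F(1-\Pi)U-[\Box,\Pi]U,\\
-\Box U_1+\eps^{-2}\mathsf HU_1&=\mathsf TLU-\eps^{-1}\mathsf{TF}(1-\Pi)U-[\Box,\mathsf T]U .
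\end{align*}
The commutators are of first order in $\bar D_\mu$, with coefficients bounded on $L^2(K)$. By \eqref{coercive}, both right sides are bounded in $L^2$ by $C(\|LU\|_{L^2}+\mathcal E(U))$. Pairing the equations with $\bar D_0U_0$ and $\bar D_0U_1$ yields
\begin{equation}\label{basic}
\frac d{dt}\mathcal E(U)^2\le C\mathcal E(U)\big(\mathcal E(U)+\|LU\|_{L^2}\big).
\end{equation}
Since $\|\mathsf RU\|_{L^2}\le C|U|_1$, Gronwall's inequality gives
\begin{equation}\label{low}
|U(t)|_1\le C\Big(\eps^{-1}|U(0)|_1+\int_0^t\|\mathsf f\|_{L^2}\,dt'\Big).
\end{equation}

\smallskip
\emph{Step 2. Higher derivatives.} The operator $\mathsf M=(1-\sum_l\bar D_l^2+\mathsf H)^k$ is positive, elliptic on $\T^n\times K$ and independent of $\eps$. Hence
\[
|U|_s\le C\mathcal E(\mathsf MU)\le C'\eps^{-1}|U|_s .
\]
The principal symbols of $\bar D_\mu^2$ and $\mathsf H$ are scalar, and their Poisson brackets vanish because the metric is a product. So $[L,\mathsf M]$ has order at most $2k=s-1$. It contains at most one time derivative, and its coefficients are $O(\eps^{-2})$. Therefore
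\[
\|L\mathsf MU\|_{L^2}\le C\big(\|\mathsf f\|_{H^{s-1}}+|U|_s+\eps^{-2}|U|_{s-1}\big).
\]
By interpolation, $\eps^{-2}|U|_{s-1}\le C(|U|_s+\eps^{-2(s-1)}|U|_1)$. The lemma follows from \eqref{basic} applied to $\mathsf MU$, the bound \eqref{low}, and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first impose the Gauss constraint. At $t=0$, with the covariant derivatives of $\A^{\rm ap}$, solve
\[
\Big(d_A^*d_A-\eps^2\sum_lD_l^2\Big)\xi=-\mathcal G_0(\A^{\rm ap}).
\]
For small $\eps$ this operator has a positive lower bound independent of $\eps$, because $d_{\bar A}^*d_{\bar A}$ has one. In the variables $(x/\eps,y)$ it is uniformly elliptic, with coefficients bounded in $C^\infty$. Scaling back gives $\|\xi\|_{H^s}\le C\eps^{5s}$. We choose the data
\[
\mathbb B=0,\qquad \bar D_0\mathbb B=\sum_lD_l\xi\,dx^l+d_A\xi\qquad(t=0).
\]
Then $|U(0)|_s\le C\eps^{5s}$, and both $\mathcal G_0(\A)$ and $\zeta$ vanish at $t=0$.

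The semilinear wave system \eqref{rem} has a smooth solution for as long as $|U|_s$ stays bounded. Let $\mathcal X(t)=\sup_{[0,t]}|U|_s$. While $\mathcal X\le1$, Lemma \ref{Llin} and \eqref{sources} give
\[
\mathcal X\le C\eps^{3s}+C\eps^{-2s-2}\mathcal X^2 .
\]
Since $3s>2s+2$, continuity in time shows that, for small $\eps$, the solution exists on $[0,T]$ with $\mathcal X\le2C\eps^{3s}$.

Finally, $d_\A^\star d_\A^\star\mathbb F=0$, so \eqref{reduced} implies the linear wave equation $d_\A^\star d_\A\zeta=0$. The time component of \eqref{reduced} and the Gauss constraint give $D_0\zeta=0$ at $t=0$. Thus $\zeta\equiv0$, and $\A$ solves \eqref{YM}. The estimate \eqref{rate} follows from \eqref{app} and the bound on $\mathcal X$.
\end{proof}

\section{Convergence of well-prepared solutions: proofs of Theorems \ref{T2} and \ref{T3}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $M_0$ to be the range of $\phi$. Since $\partial\phi$ is bounded, Lemma \ref{Leq} shows that $\mathscr D_\eps$ and $\mathscr E_\eps$ are comparable, uniformly in $\eps$. The theorem follows from Proposition \ref{Pmain}.
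\end{proof}

By \eqref{position}, the same bound holds for $\|\Phi(A)-\phi\|_{H^1(\T^n)}^2$. So the averaged holonomy invariants $\Phi(A)$ of well-prepared solutions converge to $\phi$ in $H^1$.

\begin{proof}[Proof of Theorem \ref{T3}]
The functions $|\partial\phi(t)|^2$, $0\le t\le T$, form a compact subset of $L^1(\T)$ and are uniformly integrable. For any $\mathfrak b>0$,
\[
\int_\T|\partial\phi|^2\min\{1,e\}\,dx\le\mathfrak b\,\mathscr E_\eps+\int_{\{|\partial\phi|^2>\mathfrak b\}}|\partial\phi|^2\,dx,
\]
and likewise for $\mathfrak d$. By Lemma \ref{Leq}, we may therefore replace $\mathscr D_\eps$ by $\mathscr E_\eps$ in both the hypothesis and the conclusion.

Let $\phi_j$ be smooth wave maps whose distance $\delta_j$ from $\phi$ in $C([0,T];H^1)\cap C^1([0,T];L^2)$ tends to zero. Their energies are bounded. They converge uniformly, so we may assume that all maps take values in one compact set $M_0\subset M$. The forms $\hat h_a$ are bounded, so the triangle inequality in \eqref{energy} gives
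\begin{equation}\label{triangle}
\big|\mathscr E_\eps[\phi]^{1/2}-\mathscr E_\eps[\phi_j]^{1/2}\big|\le C\delta_j .
\end{equation}
Apply Proposition \ref{Pmain} to $\phi_j$. The constant $C_0$ does not depend on $j$. Letting $\eps\to0$ with $j$ fixed, we get
\[
\limsup_{\eps\to0}\ \sup_{[0,T]}\mathscr E_\eps[\phi]^{1/2}\le C(1+C_0^{1/2})\,\delta_j .
\]
Letting $j\to\infty$ proves the convergence.

If the stabilizer is $Z$, Theorem \ref{T1} gives, for each $j$ and all small $\eps$, a solution with $\mathscr E_\eps[\phi_j]\le C_j\eps^2$. We let $j=j(\eps)$ tend to infinity slowly. By \eqref{triangle}, the resulting solutions are well prepared for $\phi$.

Now let $M$ be compact. Smooth data are dense among wave map data in $H^1\times L^2$, and in one space dimension they have global smooth solutions \cite{SS}. Let $\phi,\psi$ be two smooth wave maps, put $v=\phi-\psi$, and let $p_\pm^2$ be the sum of the squared lengths of $\partial_\pm\phi$ and $\partial_\pm\psi$. Subtracting their equations gives
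\[
|\partial_+\partial_-v|\le C\big(p_+p_-|v|+p_+|\partial_-v|+p_-|\partial_+v|\big).
\]
So \eqref{null} holds with $e=\frac12|\partial v|^2+|v|^2$, $S_{10}=\partial_tv\cdot\partial_xv$ and $R_0=\partial_te-\partial_xS_{10}$. The weight of Step 4 shows that the solution map is Lipschitz in $H^1\times L^2$ on sets of bounded energy, on every bounded time interval. It therefore extends uniquely to all finite energy data.
\end{proof}

\appendix

\section{The expansion and the remainder system}\label{App}

\begin{lemma}\label{Lapp}
Under the assumptions of Theorem \ref{T1}, there is a formal solution
\[
\bar\A+\sum_{j\ge1}\eps^{2j}\big(\mathsf b_{j,\mu}dx^\mu+\alpha_j\big)
\]
of \eqref{YM} whose coefficients are smooth on $[0,T]\times\T^n\times K$. Its truncation at $j=3s$ satisfies \eqref{app}.
\end{lemma}

\begin{proof}
We write $d,H,J$ for the operators at $\bar A$. The operator $H$ is symmetric and nonnegative, and $Hd=0$ by gauge invariance. Thus $\Pi H=0$. Moreover, if $d^*\omega=0$ and $\Pi\omega=0$, then $J^{-1}\omega$ is coclosed and $HJ^{-1}\omega=\omega$.

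Let $\mathsf B(\alpha,\alpha)$ be the quadratic term of $d_A^*F_A$ at $A=\bar A+\alpha$. The symmetric trilinear form $\la\mathsf B(\cdot,\cdot),\cdot\ra$ is a multiple of the third derivative of $\|F_A\|^2$. At a local minimum, the third derivative vanishes on the kernel of the Hessian. Hence
\begin{equation}\label{cubic}
\Pi\,\mathsf B(h,h)=0\qquad(h\in\ker J).
\end{equation}

Let $\mathcal P^{(j)}$, $\mathcal G_\nu^{(j)}$ be the coefficients of $\eps^{2j}$ in $\mathcal P$, $\mathcal G_\nu$. Assume that the terms of index less than $j$ have been chosen so that
\[
\mathcal P^{(i)}=0,\quad \mathcal G_\nu^{(i)}=0\quad(i<j),\qquad \Pi\mathcal P^{(j)}=0 .
\]
For $j=1$ this holds by the definition of a lift and \eqref{WM}. Below, dots stand for terms that are already known.

The identity $d_A^*\mathcal P+\eps^2D^\nu\mathcal G_\nu=0$ holds for every gauge field and gives $d^*\mathcal P^{(j)}=0$. Since $\mathcal P^{(j)}=H\alpha_j+\cdots$, we can solve $\mathcal P^{(j)}=0$ by $\alpha_j=\alpha_j^\perp+h$. Here $\alpha_j^\perp$ is determined and coclosed, while $h(t,x)\in\ker J$ is free. Next, because $d^*\alpha_j=0$,
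\[
\mathcal G_\nu^{(j)}=-d^*d\,\mathsf b_{j,\nu}+2[\bar F_\nu\cdot\alpha_j]+\cdots .
\]
So $\mathcal G_\nu^{(j)}=0$ determines $\mathsf b_j$ as an affine function of $h$, with no derivatives of $h$ in $(t,x)$. Finally,
\[
\Pi\mathcal P^{(j+1)}=-\Pi\Big(\bar D^\mu(\bar D_\mu\alpha_j-d\,\mathsf b_{j,\mu})+[\mathsf b_j^\mu,\bar F_\mu]\Big)+\Pi\sum_{i=1}^j\mathsf B(\alpha_i,\alpha_{j+1-i})+\cdots .
\]
This is affine in $h$; for $j=1$ we use \eqref{cubic}. Its second order part is $-\Pi\bar D^\mu\bar D_\mu h$. Thus $\Pi\mathcal P^{(j+1)}=0$ is a linear wave equation with smooth coefficients for a section of the finite rank bundle $\phi^*T\mathcal M$. We solve it on all of $[0,T]$ with zero data. This completes the induction.
\end{proof}

It remains to derive \eqref{rem} and \eqref{sources}. Let capital indices run over all coordinates of spacetime and fibre, and raise them with the Lorentzian metric. By the Weitzenb\"ock formula, the part of \eqref{reduced} that is linear in $\mathbb B$ is
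\[
-\nabla^I\nabla_I\mathbb B_{I'}+2[\mathbb F_{II'},\mathbb B^I]+\operatorname{Ric}_{I'}{}^I\,\mathbb B_I ,
\]
with $\nabla$ and $\mathbb F$ taken at $\A^{\rm ap}$. Multiply the base components by $\eps$. At $\bar\A$ in place of $\A^{\rm ap}$, the base and fibre components become
\begin{align*}
&-\bar D^\mu\bar D_\mu\beta_\nu+\eps^{-2}d_{\bar A}^*d_{\bar A}\beta_\nu-2\eps^{-1}[\bar F_\nu\cdot\alpha]+2[\bar f_{\mu\nu},\beta^\mu],\\
&-\bar D^\mu\bar D_\mu\alpha+\eps^{-2}J_{\bar A}\alpha+2\eps^{-1}[\bar F_\mu,\beta^\mu].
\end{align*}
No coefficient carries a worse power than $\eps^{-2}$, and $\A^{\rm ap}-\bar\A=O(\eps^2)$. Returning to $\A^{\rm ap}$ therefore adds a first order operator with bounded coefficients. Together with the term containing $\bar f_{\mu\nu}$, it forms $\mathsf R$.

The source is $\mathsf r=(\eps^{-1}\mathcal G_\nu(\A^{\rm ap}),-\eps^{-2}\mathcal P(\A^{\rm ap}))$. The remaining terms are bilinear in $U$ and its first derivatives, or cubic in $U$, with coefficients $O(\eps^{-2})$. Since $H^{s-1}(\T^n\times K)$ is an algebra, \eqref{sources} follows.

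\end{document}
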